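\documentclass[reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{mathtools,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Az}{\mathcal{A}_{0}}
\newcommand{\AC}{\mathcal{A}_{0}^{\mathbb{C}}}
\newcommand{\Kz}{\mathcal{K}_{0}}
\newcommand{\Mfl}{\mathcal{M}_{\mathrm{fl}}}
\newcommand{\MC}{\mathcal{M}_{\mathrm{fl}}^{\mathbb{C}}}
\newcommand{\TC}{\mathrm{T}_{\mathbb{C}}}
\newcommand{\Teich}{\mathcal{T}}
\newcommand{\Barg}{\mathcal{B}}
\newcommand{\HW}{\mathrm{HW}}
\newcommand{\Lk}{\mathrm{L}^{2}_{k}}
\newcommand{\Hol}{\mathcal{H}^{\mathbb{C}}_{\tau,t}}
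\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\ol}[1]{\overline{#1}}

\begin{document}

\title[The two quantisations in genus one]{The two quantisations of genus-one complex Chern--Simons theory: a short proof of their equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Andersen, Malus\`a and Rembado proved that in genus one the Bargmann transform is a unitary isomorphism between the real and the K\"ahler quantisations of complex Chern--Simons theory, and that it takes the Hitchin--Witten connection to the complexified Hitchin connection.
We give a short self-contained proof.
First we show that the two connections are restrictions of a single connection on unpolarised sections.
Then we write the Bargmann transform as a Gaussian average of operators which commute with this connection.
Unitarity comes from one Fourier transform along the leaves of the real polarisation.
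\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction and main results}

To quantise a moduli space of flat connections on a closed surface one chooses a complex structure on the surface, and then compares the different choices by a connection over Teichm\"uller space.
For compact groups this is the Hitchin connection~\cite{Hit,ADW}.
For complex groups Witten used real polarisations~\cite{Wit}, which lead to the Hitchin--Witten connection $\nabla^{\HW}$ (see also~\cite{AG}).
In genus one Andersen, Malus\`a and Rembado~\cite{AMR} quantised the same moduli space in K\"ahler polarisations, constructed a complexified Hitchin connection $\nabla^{\C}$, and showed that the Bargmann transform identifies the two theories.

In this paper we give a simpler proof of their result.
Theorems~\ref{thm:flat}--\ref{thm:main} below are the four theorems in the introduction of~\cite{AMR}, for the same groups and levels; the last one is the main statement.
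We take only definitions from that paper.

\medskip

The starting point is a connection $D$ acting on \emph{all} smooth sections of the prequantum line bundle.
Its potential is quadratic in the prequantum derivatives $\nabla_{X}$, and is chosen so that $D$ commutes with $\nabla_{X}$ whenever the vector $X$ is carried along with the complex structure.
It therefore preserves both polarisations.
Writing the potential in two different bases shows that $D$ is $\nabla^{\C}$ on holomorphic sections and $\nabla^{\HW}$ on real-polarised ones.
A first consequence is the following.

\begin{thm}[\S~\ref{sec:connections}]
\label{thm:flat}
The operator $\nabla^{\C}$ maps families of holomorphic sections to families of holomorphic sections, and defines on them a flat, mapping class group invariant connection.
\end{thm}

Next we note that the Bargmann transform $\Barg$ is a Gaussian average of the parallel transport operators $e^{\nabla_{X}}$, with $X$ orthogonal to the real polarisation.
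Each of them commutes with $D$, hence so does their average.

\begin{thm}[\S~\ref{sec:identification}]
\label{thm:cover}
On the vector spaces covering the moduli spaces, $\Barg$ is mapping class group equivariant, and $\nabla^{\C} \Barg \psi = \Barg \nabla^{\HW} \psi$ for every smooth family $\psi$ of moderate growth.
\end{thm}

For the Hilbert structures we take the Fourier transform along the leaves of the real polarisation.
The Cauchy--Riemann equations then become the differential equations of a Gaussian, which gives isometry and surjectivity together.

\begin{thm}[\S~\ref{sec:bargmann}]
\label{thm:unitary}
At each point $\tau$ of Teichm\"uller space, $\Barg_{\tau}$ maps the real quantisation $\Lk$ of the moduli space isometrically onto its K\"ahler quantisation $\Hol$.
\end{thm}

Smooth sections over the compact moduli space lift to sections of moderate growth, so the main statement is now a special case of Thm.~\ref{thm:cover}.

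\begin{thm}[\S~\ref{sec:identification}]
\label{thm:main}
On the moduli spaces, $\nabla^{\C} \Barg \psi = \Barg \nabla^{\HW} \psi$ for every smooth family of sections $\psi$.
\end{thm}

Less regular families, including all those allowed in~\cite[\S~7.2]{AMR}, are covered by Rem.~\ref{rem:rough}.

\medskip

The only earlier proof we know is the original one.
It differentiates $\tau$-dependent coordinates, expands both connections in ladder operators, and compares them through an auxiliary $\mathrm{L}^{2}$-connection~\cite[\S\S~6--7]{AMR}.
Since lifted sections are not square-integrable, it then reaches the moduli spaces through dual connections on tempered distributions~\cite[\S~9]{AMR}.
Isometry is obtained from a regularised triple integral, and surjectivity from reproducing kernels and a separate bound for the inverse transform~\cite[\S~8]{AMR}.
These steps are not needed here, and neither is the unitarity of the classical Bargmann transform~\cite{Bar}, which is recovered along the way.

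The ingredients we use are classical, and what we add is the way they are combined.
Connections with quadratic potential preserving a moving linear polarisation go back to~\cite[\S~1]{ADW} and~\cite{Wit}, and Lem.~\ref{lem:quadratic} is the infinitesimal metaplectic representation~\cite[Chap.~4]{Fol}.
The Gaussian average is a covariant version of the heat-kernel form of the Bargmann transform~\cite{Hal}.
The isometry in \S~\ref{sec:bargmann} adapts the Plancherel formula for the windowed Fourier transform~\cite[Chap.~3]{Gro}, and solving the Cauchy--Riemann equations by a partial Fourier transform is the Paley--Wiener method, as applied to Bergman spaces in~\cite{Vas}.
Finally, Kirwin and Wu~\cite{KW} obtain the Bargmann transform of a vector space as a limit of parallel transport in K\"ahler quantisation with half-forms; see~\cite{BMN} for abelian varieties, and~\cite{KTX} for a related transform on nilmanifolds.
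We do not rely on the results of these works.

\section{Moduli spaces and polarisations}
\label{sec:moduli}

This section and the next recall the setting of~\cite[\S\S~1--3]{AMR}.

\subsection{Moduli spaces}

Let $\Sigma$ be a closed oriented surface of genus one, with Teichm\"uller space $\Teich$ and mapping class group $\Gamma$.
Let $K$ be a compact, connected, simply-connected Lie group of rank $r$.
Fix a maximal torus, with Lie algebra $\mathfrak{t}$, lattice $\Lambda = \ker(\exp) \subseteq \mathfrak{t}$ and Weyl group $W$.
The cup product and the normalised invariant inner product give a symplectic form $\omega$ on $\Az \coloneqq H^{1}(\Sigma,\mathfrak{t}) \simeq \R^{2r}$.

We regard $\AC \coloneqq H^{1}(\Sigma,\mathfrak{t}^{\C}) = \Az \oplus J\Az$ as a \emph{real} vector space, where $J$ is the complex structure of $\mathfrak{t}^{\C}$, and write $\omega^{\C}$ for the complexification of $\omega$.
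The group $\Kz \coloneqq H^{1}(\Sigma,\Lambda) \rtimes W$ acts affinely, and the moduli spaces are
\[
  \Mfl \coloneqq \Az / \Kz \, , \qquad \MC \coloneqq \AC / \Kz \, .
\]
(The latter is the normalised moduli space of flat $K^{\C}$-connections.)
Fix a level $t = k + is$, with $k \in \mathbb{Z}_{>0}$ and $s \in \R$.
The symplectic form to be quantised is $\omega_{t} \coloneqq \operatorname{Re}(t\omega^{\C})$.

\subsection{Polarisations}

For $\tau \in \Teich$ the Hodge star is a complex structure $I_{\tau}$ on $\Az$, and $g_{\tau} \coloneqq \omega(\cdot,I_{\tau}\cdot)$ is an inner product.
On $\AC$ put $g^{\C}_{\tau} \coloneqq g_{\tau} \oplus g_{\tau}$ and $I^{\C}_{\tau}(x + Jy) \coloneqq I_{\tau}x - JI_{\tau}y$, for $x,y \in \Az$.
The \emph{K\"ahler polarisation} is given by the complex structure
\[
  I_{\tau,t} \coloneqq \abs{t}^{-1} I^{\C}_{\tau} (k + sJ) \, , \qquad \text{which satisfies} \qquad \omega_{t}(\cdot, I_{\tau,t}\cdot) = \abs{t} \, g^{\C}_{\tau} \, .
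\]
The classes of forms of type $(1,0)$ and $(0,1)$ on $\Sigma$ make up the subspaces
\[
  P_{\tau} \coloneqq \{ x + JI_{\tau}x \mid x \in \Az \} \, , \qquad Q_{\tau} \coloneqq \{ x - JI_{\tau}x \mid x \in \Az \} = I_{\tau,t}P_{\tau} \, .
\]
They are Lagrangian and mutually orthogonal, and $\AC = P_{\tau} \oplus Q_{\tau} = P_{\tau} \oplus \Az$.
The \emph{real polarisation} is $P_{\tau}$.

All real tensors are extended $\C$-linearly to the space $\TC \coloneqq \AC \otimes_{\R} \C$ of complex tangent vectors, on which $i$ and $J$ are different operators.

\section{Prequantisation and geometric quantisation}
\label{sec:quantisation}

\subsection{Prequantisation}

The prequantum line bundle on $\AC$ is the trivial Hermitian one, with connection
\[
  (\nabla_{X}\phi)(A) \coloneqq d\phi_{A}(X) - \tfrac{i}{2}\,\omega_{t}(A,X)\,\phi(A) \, , \qquad X \in \TC \, .
\]
The commutators of these operators are scalars:
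\begin{equation}
\label{eq:ccr}
  [\nabla_{X},\nabla_{Y}] = c(X,Y) \, , \qquad \text{where } c \coloneqq -i\omega_{t} \, .
\end{equation}
For a real vector $Y$, parallel transport from $A + Y$ to $A$ defines the operator
\[
  (E_{Y}\phi)(A) \coloneqq e^{-\frac{i}{2}\omega_{t}(A,Y)} \phi(A + Y) \, ,
\]
and $\frac{d}{d\lambda} E_{\lambda Y}\phi = \nabla_{Y} E_{\lambda Y}\phi = E_{\lambda Y}\nabla_{Y}\phi$ for smooth $\phi$.

The Chern--Simons cocycle lifts the action of $\Kz$ to the line bundle, preserving its metric and connection; we will not need its explicit form.
Sections over $\Mfl$ and $\MC$ are by definition $\Kz$-invariant sections over $\Az$ and $\AC$.
The group $\Gamma$ acts linearly on $\AC$ and trivially on the fibres, normalising the action of $\Kz$.
It preserves $\Az$, $J$, $\omega$ and $\nabla$, and permutes the $I_{\tau}$ according to its action on $\Teich$.
Hence a construction which uses only these structures commutes with $\Kz$ and is $\Gamma$-equivariant.
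We call such a construction \emph{natural}.

\subsection{Quantum spaces}

A section on $\AC$ is \emph{holomorphic} if it is annihilated by $\nabla_{X}$ for all $X$ of type $(0,1)$ for $I_{\tau,t}$, and \emph{polarised} if it is parallel along $P_{\tau}$.
Every section $\psi$ on $\Az$ has a unique polarised extension, namely
\begin{equation}
\label{eq:ext}
  (\Ext_{\tau}\psi)(x + X) = e^{\frac{i}{2}\omega_{t}(x,X)}\psi(x) \, , \qquad x \in \Az \, , \quad X \in P_{\tau} \, .
\end{equation}

For fixed $\tau$, an orthonormal basis of $P_{\tau}$ and its image under $I_{\tau,t}$ give coordinates $(p,q) \in \R^{2r} \times \R^{2r}$ on $P_{\tau} \oplus Q_{\tau}$.
In these $\omega_{t} = \abs{t}\sum_{j} dp_{j} \wedge dq_{j}$, and
\begin{equation}
\label{eq:coordinates}
\begin{gathered}
  \nabla_{p_{j}} = \partial_{p_{j}} + \tfrac{i}{2}\abs{t}q_{j} \, , \qquad \nabla_{q_{j}} = \partial_{q_{j}} - \tfrac{i}{2}\abs{t}p_{j} \, , \\
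  (\Ext_{\tau}\psi)(p,q) = f(q) \, e^{-\frac{i}{2}\abs{t} p \cdot q} \, ,
\end{gathered}
\end{equation}
where $f$ is the restriction of $\Ext_{\tau}\psi$ to $Q_{\tau}$.
This identifies sections $\psi$ on $\Az$ with functions $f$ on $Q_{\tau}$.

The lattice $H^{1}(\Sigma,\Lambda)$ projects isomorphically, along $P_{\tau}$, to a full lattice in $Q_{\tau}$; let $\Omega$ be a fundamental parallelepiped of the latter.
For $\Kz$-invariant sections $\psi$ on $\Az$ and $\varphi$ on $\AC$, the functions $\abs{f}^{2}$ and $\int \abs{\varphi}^{2} dp$ of $q$ are periodic, and we put
\begin{equation}
\label{eq:norms}
  \norm{\psi}^{2} \coloneqq \frac{1}{\abs{W}} \int_{\Omega} \abs{f}^{2} \, dq \, , \qquad \norm{\varphi}^{2} \coloneqq \frac{1}{\abs{W}} \int_{\Omega} \int_{P_{\tau}} \abs{\varphi}^{2} \, dp \, dq \, .
\end{equation}
The projection $\Az \to Q_{\tau}$ multiplies all lengths by $1/\sqrt{2}$.
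So these are the $\mathrm{L}^{2}$-norms for the Liouville measures of $\Mfl$ and $\MC$, scaled by $\tau$-independent constants as in~\cite[\S~8]{AMR}.
The real quantisation $\Lk$ is the space of measurable sections over $\Mfl$ of finite norm.
The K\"ahler quantisation $\Hol$ is the space of holomorphic sections over $\MC$ of finite norm.

\section{Flat quantum connections}
\label{sec:connections}

A \emph{smooth family} of sections is a smooth function of $(\tau,A)$, with $\tau$ in an open subset of $\Teich$.
Throughout, $V$ is a real vector field on $\Teich$.

\subsection{The Hitchin--Witten and complexified Hitchin connections}

For a constant tensor $G = \sum_{a} X_{a} \otimes Y_{a}$ write $\Delta_{G} \coloneqq \sum_{a} \nabla_{X_{a}}\nabla_{Y_{a}}$.
Let $\widetilde{g}_{\tau}$ and $\widetilde{g}^{\C}_{\tau}$ be the inverse metrics.
Let $G(V)$ and $\ol{G}(V)$ be the parts of $-V[\widetilde{g}_{\tau}]$ of type $(2,0)$ and $(0,2)$ for $I_{\tau}$, and let $G^{\C}(V)$ be the part of $-V[\widetilde{g}^{\C}_{\tau}]$ of type $(2,0)$ for $I_{\tau,t}$.

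\begin{defn}[{\cite[\S~4]{AMR}}]
The \emph{Hitchin--Witten connection}, on smooth families of sections over $\Az$, and the \emph{complexified Hitchin connection}, on smooth families of holomorphic sections over $\AC$, are
\[
  \nabla^{\HW}_{V} \coloneqq V + \frac{1}{2t}\Delta_{G(V)} - \frac{1}{2\ol{t}}\Delta_{\ol{G}(V)} \, , \qquad
  \nabla^{\C}_{V} \coloneqq V + \frac{1}{4\abs{t}}\Delta_{G^{\C}(V)} \, .
\]
\end{defn}

Both are natural.
The connections on the moduli spaces are their restrictions to $\Kz$-invariant families.

\subsection{A connection on unpolarised sections}

We first transport vectors.
Set
\[
  S(V) \coloneqq \tfrac{1}{2} I_{\tau} V[I_{\tau}] = -\tfrac{1}{2} I_{\tau}^{-1} V[I_{\tau}] \, .
\]
Since $I_{\tau}$ is symplectic, $S(V)$ lies in $\mathfrak{sp}(\Az,\omega)$.
Since $I_{\tau}^{2} = -1$, it anticommutes with $I_{\tau}$ and satisfies $[S(V),I_{\tau}] = V[I_{\tau}]$.
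Extend it $J$-linearly to $\AC$.
Then $\Az$, $J$, $\omega$ and $I_{\tau}$ are parallel for the connection $d - S$ on the trivial bundle $\Teich \times \AC \to \Teich$.
Hence so is everything built from them:
\begin{equation}
\label{eq:parallel}
  \omega_{t}, \ g_{\tau}, \ g^{\C}_{\tau}, \ I_{\tau,t}, \ P_{\tau} \text{ and } Q_{\tau} \text{ are parallel for } d - S \, .
\end{equation}

To lift this connection to sections, take a basis $(e_{a})$ of $\TC$ and the dual basis $(e^{a})$ defined by $c(e^{a},e_{b}) = \delta_{ab}$.
The tensor $\sum_{a} e_{a} \otimes e^{a}$ depends only on $c$, so for $N \in \mathfrak{sp}(\TC,c)$ the operator
\[
  \widehat{N} \coloneqq \frac{1}{2}\sum_{a} \nabla_{Ne_{a}}\nabla_{e^{a}}
\]
is independent of the basis.

\begin{lem}
\label{lem:quadratic}
For $N,N' \in \mathfrak{sp}(\TC,c)$ and $X \in \TC$ one has $[\widehat{N},\nabla_{X}] = \nabla_{NX}$ and $[\widehat{N},\widehat{N'}] = \widehat{[N,N']}$.
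\end{lem}

\begin{proof}
By~\eqref{eq:ccr} and $c(Ne_{a},X) = c(NX,e_{a})$,
\[
  2[\widehat{N},\nabla_{X}] = \sum_{a} c(e^{a},X)\nabla_{Ne_{a}} + \sum_{a} c(NX,e_{a})\nabla_{e^{a}} = 2\nabla_{NX} \, .
\]
It follows that $2[\widehat{N},\widehat{N'}] = \sum_{a} (\nabla_{NN'e_{a}}\nabla_{e^{a}} + \nabla_{N'e_{a}}\nabla_{Ne^{a}})$.
This gives the second identity, because $\sum_{a} e_{a} \otimes Ne^{a} = -\sum_{a} Ne_{a} \otimes e^{a}$.
\end{proof}

\begin{defn}
On arbitrary smooth families of sections over $\AC$ we set
\[
  D_{V} \coloneqq V - \widehat{S(V)} \, .
\]
\end{defn}

By Lem.~\ref{lem:quadratic}, every smooth map $X \colon \Teich \to \TC$ satisfies
\begin{equation}
\label{eq:key}
  [D_{V},\nabla_{X}] = \nabla_{V[X] - S(V)X} \, .
\end{equation}

\subsection{Restriction to the two polarisations}

Let $L \subseteq \TC$ be a Lagrangian subspace with basis $(\ell_{a})$, and let $(\ell^{a})$ be the basis of a complementary Lagrangian such that $c(\ell^{a},\ell_{b}) = \delta_{ab}$.
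The basis of $\TC$ dual to $(\ell_{a},\ell^{a})$ is $(\ell^{a},-\ell_{a})$, so
\begin{equation}
\label{eq:half}
  \widehat{N}\phi = \frac{1}{2}\sum_{a} \nabla_{N\ell_{a}}\nabla_{\ell^{a}}\phi \qquad \text{if } \nabla_{X}\phi = 0 \text{ for all } X \in L \, .
\end{equation}
We use this for $L = P_{\tau} \otimes \C$, and for the space $L = \mathrm{T}_{0,1}$ of vectors of type $(0,1)$ for $I_{\tau,t}$.

\begin{prop}
\label{prop:restriction}
The connection $D$ preserves holomorphic families and polarised families.
For smooth families of holomorphic sections $\varphi$ on $\AC$, and of sections $\psi$ on $\Az$,
\[
  D_{V}\varphi = \nabla^{\C}_{V}\varphi \, , \qquad D_{V}\Ext\psi = \Ext\nabla^{\HW}_{V}\psi \, .
\]
\end{prop}

\begin{proof}
In both cases $L$ is a parallel subbundle, by~\eqref{eq:parallel}.
If $X$ is a section of $L$ then so is $V[X] - S(V)X$.
Hence~\eqref{eq:key} gives $\nabla_{X}D_{V}\phi = 0$ whenever $\phi$ is annihilated along $L$, which is the first claim.

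Now write $S = S(V)$.
It is infinitesimally symplectic and anticommutes with $I_{\tau}$ and $I_{\tau,t}$, so it exchanges types and is symmetric for $g_{\tau}$ and $g^{\C}_{\tau}$.
As the metrics are parallel,
\[
  V[\widetilde{g}_{\tau}] = (S \otimes 1 + 1 \otimes S)\widetilde{g}_{\tau} = 2(S \otimes 1)\widetilde{g}_{\tau} \, ,
\]
and likewise for $\widetilde{g}^{\C}_{\tau}$.
Choose unitary bases $(Z_{j})$ and $(U_{a})$ of the $(1,0)$-vectors of $(\Az,I_{\tau})$ and $(\AC,I_{\tau,t})$ respectively.
Then $\widetilde{g}_{\tau} = \sum_{j} (Z_{j} \otimes \ol{Z}_{j} + \ol{Z}_{j} \otimes Z_{j})$, and similarly for $\widetilde{g}^{\C}_{\tau}$, whence
\begin{equation}
\label{eq:G}
\begin{gathered}
  G(V) = -2\sum_{j} S\ol{Z}_{j} \otimes Z_{j} \, , \qquad \ol{G}(V) = -2\sum_{j} SZ_{j} \otimes \ol{Z}_{j} \, , \\
  G^{\C}(V) = -2\sum_{a} S\ol{U}_{a} \otimes U_{a} \, .
\end{gathered}
\end{equation}

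\emph{Holomorphic sections.}
We have $c(U_{a},\ol{U}_{b}) = \abs{t}\delta_{ab}$.
So~\eqref{eq:half}, with $\ell_{a} = \ol{U}_{a}$ and $\ell^{a} = U_{a}/\abs{t}$, gives
\[
  -\widehat{S}\varphi = -\frac{1}{2\abs{t}}\sum_{a} \nabla_{S\ol{U}_{a}}\nabla_{U_{a}}\varphi = \frac{1}{4\abs{t}}\Delta_{G^{\C}(V)}\varphi \, .
\]

\emph{Polarised sections.}
Split each $Y \in \Az \otimes \C$ as $Y^{+} + Y^{-}$, where $Y^{\pm} \coloneqq \frac{1}{2}(Y \mp iJY)$.
This splitting commutes with $S$, and the definition of $\omega_{t}$ gives
\begin{equation}
\label{eq:pm}
\begin{gathered}
  \omega_{t}(Y^{+},Z^{+}) = \tfrac{1}{2}\,t\,\omega(Y,Z) \, , \qquad \omega_{t}(Y^{-},Z^{-}) = \tfrac{1}{2}\,\ol{t}\,\omega(Y,Z) \, , \\
  \omega_{t}(Y^{+},Z^{-}) = 0 \, .
\end{gathered}
\end{equation}
The vectors $(\ol{Z}_{j})^{+}$ and $Z_{j}^{-}$ form a basis of $P_{\tau} \otimes \C$.
Since $\omega(Z_{j},\ol{Z}_{l}) = i\delta_{jl}$, the dual basis of $Q_{\tau} \otimes \C$ consists of $(2/t)Z_{j}^{+}$ and $-(2/\ol{t})(\ol{Z}_{j})^{-}$.
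For $\Psi = \Ext\psi$, formula~\eqref{eq:half} thus reads
\[
  -\widehat{S}\Psi = -\frac{1}{t}\sum_{j} \nabla_{(S\ol{Z}_{j})^{+}}\nabla_{Z_{j}^{+}}\Psi + \frac{1}{\ol{t}}\sum_{j} \nabla_{(SZ_{j})^{-}}\nabla_{(\ol{Z}_{j})^{-}}\Psi \, .
\]
The superscripts can be erased.
Indeed, if $Y$ and $Z$ are both of type $(1,0)$ then $\omega(Y,Z) = 0$, so the four operators $\nabla_{Y^{\pm}}$, $\nabla_{Z^{\pm}}$ commute by~\eqref{eq:pm}.
As $\nabla_{Y^{-}}$ and $\nabla_{Z^{-}}$ annihilate $\Psi$, we get $\nabla_{Y^{+}}\nabla_{Z^{+}}\Psi = \nabla_{Y}\nabla_{Z}\Psi$.
The same holds for type $(0,1)$, with the signs exchanged.
By~\eqref{eq:G},
\[
  D_{V}\Psi = \Bigl( V + \frac{1}{2t}\Delta_{G(V)} - \frac{1}{2\ol{t}}\Delta_{\ol{G}(V)} \Bigr)\Psi \, .
\]
The two Laplacians only differentiate along $\Az$.
So the polarised family $D_{V}\Psi$ restricts on $\Az$ to $\nabla^{\HW}_{V}\psi$, and is therefore its extension.
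\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:flat}]
Holomorphicity is preserved by Prop.~\ref{prop:restriction}, and invariance holds by naturality.
For commuting vector fields $V$ and $V'$, Lem.~\ref{lem:quadratic} gives $[D_{V},D_{V'}] = \widehat{R}$, where $R = [V - S(V), V' - S(V')]$ is the curvature of $d - S$.
By~\eqref{eq:parallel} $R$ preserves $L = \mathrm{T}_{0,1}$.
Hence, by~\eqref{eq:half} and~\eqref{eq:ccr}, $\widehat{R}$ acts on holomorphic sections as the scalar
\[
  \frac{1}{2}\sum_{a} c(R\ell_{a},\ell^{a}) = -\frac{1}{2}\Tr\bigl(R|_{\mathrm{T}_{0,1}}\bigr) = -\frac{1}{2}\Tr\bigl(R|_{P_{\tau}}\bigr) \, .
\]
The last equality holds because $R$ preserves $P_{\tau}$ and commutes with the isomorphism $1 + iI_{\tau,t} \colon P_{\tau} \otimes \C \to \mathrm{T}_{0,1}$.
Since $g^{\C}_{\tau}$ is parallel, $R|_{P_{\tau}}$ is real and skew-symmetric, so its trace vanishes.
\end{proof}

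\section{The Bargmann transform}
\label{sec:bargmann}

In this section $\tau$ is fixed.

\subsection{The transform as a Gaussian average}

Consider the Gaussian
\[
  \gamma(Y) \coloneqq (\abs{t}/\pi)^{r/2} \, e^{-\abs{t}\abs{Y}^{2}/2} \, , \qquad Y \in Q_{\tau} \, ,
\]
which has $\int \gamma^{2} = 1$.
If $\psi$ corresponds to $f$ as in~\eqref{eq:coordinates}, its \emph{Bargmann transform} is
\begin{equation}
\label{eq:bargmann}
  (\Barg_{\tau}\psi)(p,q) \coloneqq \Bigl(\frac{\abs{t}}{2\pi}\Bigr)^{r} e^{\frac{i}{2}\abs{t} p \cdot q} \int_{\R^{2r}} f(\xi) \, \gamma(q - \xi) \, e^{-i\abs{t} p \cdot \xi} \, d\xi \, .
\end{equation}
This is the integral used in~\cite[\S\S~5 and~8]{AMR}, both on the covering spaces and on the moduli spaces.
For $Y = (0,\xi - q)$ one has $(E_{Y}\Ext_{\tau}\psi)(p,q) = f(\xi) \, e^{\frac{i}{2}\abs{t} p \cdot q - i\abs{t} p \cdot \xi}$, so that
\begin{equation}
\label{eq:average}
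  \Barg_{\tau}\psi = \Bigl(\frac{\abs{t}}{2\pi}\Bigr)^{r} \int_{Q_{\tau}} \gamma(Y) \, E_{Y}\Ext_{\tau}\psi \; dY \, .
\end{equation}
In particular $\Barg$ is natural: it commutes with $\Kz$ and is $\Gamma$-equivariant.

\subsection{Unitarity}

Call a measurable section $\psi$, or the corresponding function $f$, \emph{tame} if the $\mathrm{L}^{2}$-norms of $f$ on the balls $\{\abs{q - q_{0}} \leq 1\}$ are bounded independently of $q_{0}$.
In this case~\eqref{eq:bargmann} converges absolutely and defines a continuous section.
Likewise, call a function on $\R^{2r} \times \R^{2r}$, with second variable $q$, tame if its $\mathrm{L}^{2}$-norms on the slabs $\R^{2r} \times \{\abs{q - q_{0}} \leq 1\}$ are bounded.

\begin{prop}
\label{prop:fourier}
The map $\Barg_{\tau}$ is a bijection from tame sections on $\Az$ to tame holomorphic sections on $\AC$, and for almost every $q$
\begin{equation}
\label{eq:leafwise}
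  \int \abs{(\Barg_{\tau}\psi)(p,q)}^{2} \, dp = \int \abs{f(q - y)}^{2} \, \gamma(y)^{2} \, dy \, .
\end{equation}
\end{prop}

\begin{proof}
By Plancherel's theorem, the partial Fourier transform
\[
  \varphi(p,q) = \Bigl(\frac{\abs{t}}{2\pi}\Bigr)^{r} e^{\frac{i}{2}\abs{t} p \cdot q} \int F(\xi,q) \, e^{-i\abs{t} p \cdot \xi} \, d\xi
\]
is a bijection between tame functions $F$ and tame functions $\varphi$, with $\int \abs{\varphi}^{2} dp = \int \abs{F}^{2} d\xi$ for almost every $q$.
By~\eqref{eq:coordinates} it turns $\nabla_{p_{j}}$ into multiplication by $i\abs{t}(q_{j} - \xi_{j})$, and $\nabla_{q_{j}}$ into $\partial_{q_{j}}$, derivatives being taken in the weak sense.
The Cauchy--Riemann equations $(\nabla_{p_{j}} + i\nabla_{q_{j}})\varphi = 0$, whose weak solutions are the holomorphic sections, thus become
\[
  \partial_{q_{j}}F + \abs{t}(q_{j} - \xi_{j})F = 0 \, , \qquad j = 1,\dotsc,2r \, .
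\]
These say that $F(\xi,q)/\gamma(q - \xi)$ is independent of $q$.
So $\varphi$ is holomorphic if and only if $F(\xi,q) = f(\xi)\gamma(q - \xi)$ for some $f \in \mathrm{L}^{2}_{\mathrm{loc}}$.

The squared norm of such a product on the slab around $q_{0}$ is $(\abs{f}^{2} * \kappa)(q_{0})$, where $\kappa$ is the convolution of $\gamma^{2}$ with the indicator function of the unit ball.
As $\kappa$ is continuous, positive and rapidly decreasing, $F$ is tame if and only if $f$ is.
In that case $\varphi = \Barg_{\tau}\psi$ by~\eqref{eq:bargmann}, and Plancherel's identity is~\eqref{eq:leafwise}.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:unitary}]
The group $\Kz$ acts on the variable $q$ by isometries, so it preserves tameness.
The bijection of Prop.~\ref{prop:fourier} commutes with $\Kz$, hence restricts to a bijection between the invariant elements on either side.
By periodicity an invariant section is tame exactly when its norm~\eqref{eq:norms} is finite, so this is a bijection $\Lk \to \Hol$.
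Finally integrate~\eqref{eq:leafwise} over $\Omega$.
Since $\abs{f}^{2}$ is periodic and $\int \gamma^{2} = 1$, the right-hand side gives $\int_{\Omega}\abs{f}^{2} dq$.
Therefore $\norm{\Barg_{\tau}\psi} = \norm{\psi}$.
\end{proof}

Integrating~\eqref{eq:leafwise} over all of $Q_{\tau}$ instead gives unitarity on the covering spaces.

\section{Identification of the connections}
\label{sec:identification}

A smooth family has \emph{moderate growth} if each of its derivatives in $(\tau,A)$, including that of order zero, is bounded by a polynomial in $A$, locally uniformly in $\tau$.
This property is preserved by $\nabla^{\HW}$, and by $\Ext$ in view of~\eqref{eq:ext}.

\begin{proof}[Proof of Thm.~\ref{thm:cover}]
Equivariance was noted after~\eqref{eq:average}.
It suffices to prove the identity along a curve $\epsilon \mapsto \tau(\epsilon)$, and we write $D$, $\nabla^{\C}$ and $\nabla^{\HW}$ for the covariant derivatives along it.
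Let $h = h(\epsilon)$ be the parallel transport of $d - S$ from $\tau(0)$ to $\tau(\epsilon)$.

Fix $Y \in Q_{\tau(0)}$ and put $X = hY$.
Then $[D,\nabla_{X}] = 0$ by~\eqref{eq:key}, so every smooth family $\phi$ satisfies
\[
  \frac{d}{d\lambda}\bigl( E_{-\lambda X} \, D \, E_{\lambda X}\phi \bigr) = E_{-\lambda X} \, [D,\nabla_{X}] \, E_{\lambda X}\phi = 0
\]
pointwise.
Comparing $\lambda = 0$ with $\lambda = 1$ shows that $D$ commutes with $E_{hY}$.

By~\eqref{eq:parallel}, $h(\epsilon)$ maps $Q_{\tau(0)}$ isometrically onto $Q_{\tau(\epsilon)}$.
So~\eqref{eq:average} can be written with a domain and a weight independent of $\epsilon$:
\[
  \Barg\psi = \Bigl(\frac{\abs{t}}{2\pi}\Bigr)^{r} \int_{Q_{\tau(0)}} \gamma(Y) \, E_{hY}\Ext\psi \; dY \, .
\]
The derivatives of $E_{hY}\Ext\psi$ in $(\epsilon,A)$ grow at most polynomially in $Y$, locally uniformly in $(\epsilon,A)$.
Thus $\Barg\psi$ is a smooth family, holomorphic by Prop.~\ref{prop:fourier}, and $D$ may be applied under the integral sign.
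Using both identities of Prop.~\ref{prop:restriction},
\[
  \nabla^{\C}\Barg\psi = D\Barg\psi = \Bigl(\frac{\abs{t}}{2\pi}\Bigr)^{r} \int_{Q_{\tau(0)}} \gamma(Y) \, E_{hY} D\Ext\psi \; dY = \Barg\nabla^{\HW}\psi \, . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:main}]
A smooth family over $\Mfl$ is a smooth $\Kz$-invariant family $\psi$ on $\Az$.
Its iterated derivatives in $\tau$ and by the operators $\nabla_{X}$, $X \in \Az$, are invariant under the cocompact lattice $H^{1}(\Sigma,\Lambda)$, hence bounded locally uniformly in $\tau$.
Ordinary derivatives differ from covariant ones by multiplication by linear functions, so $\psi$ has moderate growth and Thm.~\ref{thm:cover} applies.
\end{proof}

\begin{rem}[Less regular families]
\label{rem:rough}
The value $(\Barg_{\tau}\psi)(A)$ is the integral of $\psi$ against a Gaussian on $\Az$, which depends smoothly on $(\tau,A)$ as an element of Schwartz space.
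So $\Barg_{\tau}$ is defined on tempered distributions.
Write $\nabla^{\HW}_{V} = V + u$ and $\nabla^{\C}_{V} = V + u'$.
For a constant family $\psi \in C^{\infty}_{c}(\Az)$, Thm.~\ref{thm:cover} reads
\[
  V[\Barg]\psi + u'\Barg\psi = \Barg u\psi \, .
\]
At each $(\tau,A)$ this is an identity between three Schwartz functions paired with $\psi$, so it holds for every tempered distribution $\psi$.
Consequently $\nabla^{\C}_{V}\Barg\psi = \Barg\nabla^{\HW}_{V}\psi$ for every family of tempered distributions which obeys the Leibniz rule
\[
  V[\Barg\psi] = V[\Barg]\psi + \Barg V[\psi] \, .
\]
This includes all $C^{1}$ maps from $\Teich$ to $\Lk$ or to $\mathrm{L}^{2}(\Az)$.

It also includes the families of~\cite[\S~7.2]{AMR}, where it is assumed that $\Barg$ commutes with the $\tau$-derivative at fixed $(p,q)$.
That assumption is the Leibniz rule in moving coordinates.
Indeed the derivatives at fixed $(p,q)$ and at fixed $A$ differ by first-order operators with polynomial coefficients.
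The resulting extra terms add up to $V[\Barg]\psi$ for test sections, and hence, as above, for all tempered distributions.
\end{rem}

\end{document}
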